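\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ar}{\mathrm{Area}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{\bf Dehn functions of Lie groups, asymptotic cones, and diagonal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Section 1 collects the metric estimates that we need on solvable Lie groups.\\
Section 2 proves that a connected Lie group has at most quadratic Dehn function if and only if its asymptotic cones satisfy a quadratic isoperimetric inequality. For these groups, this removes the $\varepsilon$ from Papasoglu's bound $R^{2+\varepsilon}$.\\
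Section 3 compares a triangulable group with Cornulier's diagonal model. If the exponential radical has a positive grading, the two Dehn functions are equivalent, with no logarithmic loss, and the two groups satisfy the same Euclidean isoperimetric inequalities in higher dimensions.\\
Section 4 gives consequences for sublinear bilipschitz equivalence and for polycyclic groups.
\end{abstract}

\tableofcontents

\section*{Introduction}

The Dehn function $\delta_G(R)$ is the area needed to fill loops of length $R$ in a group $G$. For a connected Lie group it is exponential or polynomially bounded, by a theorem of Cornulier and Tessera \cite{CT}. In the second case its exact growth is in general unknown.

A natural approach is to simplify the group first. Up to quasi-isometry, $G$ is real triangulable \cite{Co1}. It is then an extension of a nilpotent group $N$ by its exponential radical $E$. Cornulier \cite{Co2} associates to it two simpler groups,
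\[ G_1=E\rtimes N,\qquad G_\infty=E\rtimes N_\infty . \]
In the {\it diagonal model} $G_1$ the extension splits and the action has no Jordan blocks. In $G_\infty$ the group $N$ is also replaced by its Carnot group. The groups $G$ and $G_1$ are bilipschitz up to a logarithmic error, and all three groups have bilipschitz asymptotic cones. They need not be quasi-isometric.

The question is how much of the Dehn function survives these simplifications. The general answers known to us all lose a factor. A quadratic inequality in the cones gives $\delta_G\preceq R^{2+\varepsilon}$ for every $\varepsilon>0$ (Papasoglu; see \cite{Dr,LWY}). Grayevsky and Pallier \cite{GP} compare $\delta_G$ and $\delta_{G_1}$ up to a power of $\log R$. Some loss is real: Llosa Isenrich, Pallier and Tessera \cite{LPT} found nilpotent groups with the same cone and with Dehn functions $R^3$ and $R^4$. We prove three comparisons in which nothing is lost.\\

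{\it Quadratic Dehn functions:} Lytchak, Wenger and Young \cite{LWY} showed that a quadratic isoperimetric inequality passes to asymptotic cones. Theorem \ref{quad} is the converse, for every connected Lie group. Hence the property $\delta\preceq R^2$ is shared by $G$, $G_1$ and $G_\infty$, and is invariant under all sublinear bilipschitz equivalences between connected Lie groups or polycyclic groups (Corollary \ref{sbe}).

The proof differentiates a disc in the cone; differentiation of fillings was used by Wenger \cite{We} to obtain lower bounds. The resulting flat pieces are filled by a dyadic recursion with a summable error. This step is close to Young's scaling method \cite{Yo} and to the ``exhaust pipes'' of Manin and Young \cite{MY}.\\

{\it Arbitrary Dehn functions:} Suppose that the Lie algebra of $E$ has a positive grading, as it does when $E$ is abelian or two-step nilpotent. Then $\delta_G\simeq\delta_{G_1}$, whatever this function is (Theorem \ref{dehn}). The grading need not be compatible with the action of $G$. We do not know whether this hypothesis can be dropped for polynomially bounded Dehn functions that are not quadratic.\\

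{\it Higher dimensions:} Under the same hypothesis, $G$ and $G_1$ satisfy Euclidean isoperimetric inequalities up to the same dimension, and the same superlinear power bounds in the next dimension (Theorem \ref{higher}).

\section{Triangulable groups and their fillings}

Lie groups carry left-invariant Riemannian metrics, and $|g|=d(1,g)$. The letter $K$ denotes a constant that may change from line to line. It depends only on the groups and on the data fixed in each statement; further dependence is shown by a subscript. We write $f\preceq g$ if $f(R)\le Kg(KR)+KR+K$, and $\simeq$ for the associated equivalence.

\subsection{Dehn functions}\label{dehnsec}

Let $X$ be a simply connected Lie group. The area of a Lipschitz loop is the infimum of the areas of the Lipschitz discs that it bounds. The supremum $\delta_X(R)$ of the areas of loops of length at most $R$ is finite. Up to $\simeq$ it is the Dehn function of a compact presentation, so it is a quasi-isometry invariant \cite{Br,CT}. We use the following standard facts.

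\begin{itemize}
\item[(D1)] A cyclic sequence of $R$ points, with consecutive distances at most $1$, extends to a labelling by points of $X$ of the vertices of a triangulated disc. The disc has at most $K(\delta_X(KR)+R)$ triangles, and adjacent labels are at distance at most $K$ \cite{Br}.
\item[(D2)] $\delta_X$ is exponential or polynomially bounded \cite{CT}.
\item[(D3)] Either $\delta_X\preceq R$ or $\delta_X\succeq R^2$ (Gromov's gap theorem \cite{Gr}).
\end{itemize}

Put $I^2=[0,1]^2$. If $\gamma,\gamma':\partial I^2\to X$ are $\Lambda$-Lipschitz and $d(\gamma(x),\gamma'(x))\le r$ for all $x$, then
\begin{equation}\label{ladder}
\Ar(\gamma)\le \Ar(\gamma')+\lceil 4\Lambda/r\rceil\,\delta_X(4r).
\end{equation}
To see this, cut $\partial I^2$ into arcs of length at most $r/\Lambda$, and join the two loops by geodesics at the cutting points.

\subsection{The diagonal model}\label{model}

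A simply connected Lie group $G$ is {\it triangulable} if its adjoint representation is triangular over $\R$. We recall its structure from \cite{Co1,Co2}.

The stable term $\fe$ of the lower central series of $\fg$ is a nilpotent ideal. Put $E=\exp\fe$ and $N=G/E$, with projection $\pr:G\to N$. Let $\fc$ be a Cartan subalgebra, $C=\exp\fc$ and $W=C\cap E$. Then $C$ is nilpotent and $G=EC$. The generalized weights of $\fc$ on $\fe$ are real and define homomorphisms $\alpha:N\to\R$. The zero weight space is the Lie algebra of $W$, and the other weight spaces generate $\fe$. For $c\in C$ we have
\[ \mathrm{Ad}(c)|_{\fe}=S(\pr\,c)\,U(c), \]
where $S(n)$ acts by $e^{\alpha(n)}$ on the weight space of $\alpha$, and $U:C\to \mathrm{Aut}(\fe)$ is a unipotent representation commuting with $S$. We identify automorphisms of $\fe$ and of $E$. The diagonal model is
\[ G_1=E\rtimes_S N . \]
It is triangulable, with the same $E$ and $N$. The action $S$ factors through the abelianization of $N$, so it also defines $G_\infty=E\rtimes_S N_\infty$.

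Choose the metric so that $\fe^{\perp}\subset\fc$. Give $C$ the induced Riemannian metric, with distance $d_C$ and length $|\cdot|_C$, and give $N$ the quotient metric. Then $G\to N$ and $C\to N$ are Riemannian submersions. We fix a set-theoretic section $\sigma_0:N\to C$ with $|\sigma_0(n)|_C=|n|$. For $G_1$ we take $\sigma_0(n)=(1,n)$. For $u\in E$, let $\|u\|$ be the Euclidean norm of $\log u$.

\begin{lem}\label{est}
For $u\in E$, $n\in N$, $c\in C$ and $w\in W$:
\begin{itemize}
\item[(i)] $K^{-1}\big(|n|+\log(2+\|u\|)\big)\le 1+|u\,\sigma_0(n)|\le K\big(|n|+\log(2+\|u\|)\big)$;
\item[(ii)] $\|U(c)^{\pm1}\|\le(2+|c|_C)^K$ and $\|w\|\le(2+|w|_C)^K$;
\item[(iii)] $|c|\le|\pr\,c|+K\log(2+|c|_C)$.
\end{itemize}
\end{lem}

{\it Proof:} For $n=1$, (i) is the strict exponential distortion of $E$, due to Guivarc'h and Osin (\cite{Os}; see also \cite{Co1}). The general case follows from the triangle inequality and $|n|\le|u\sigma_0(n)|$. In the nilpotent group $C$, the norm of $\log c$ is polynomially bounded in $|c|_C$, and $U(c)$ is a polynomial in $\log c$. This gives (ii). For (iii), write $c=w\,\sigma_0(\pr\,c)$ with $|w|_C\le2|c|_C$, and apply (ii) and (i) to $w$. $\Box$

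\section{Quadratic Dehn functions}

Following \cite{LWY}, a complete length space satisfies a {\it quadratic isoperimetric inequality} if every Lipschitz loop of length $\ell$ is the trace of a $W^{1,2}$ disc of area at most a constant times $\ell^2$. This property is a bilipschitz invariant.

\begin{st}\label{quad}
A connected Lie group $G$ has $\delta_G\preceq R^2$ if and only if each of its asymptotic cones satisfies a quadratic isoperimetric inequality.
\end{st}

Both conditions are invariant under quasi-isometry, so we assume that $G$ is triangulable \cite{Co1}. The ``only if'' part is proved in \cite{LWY}. For the converse, put
\[ q(R)=\sup_{1\le r\le R}\delta_G(r)/r^2 . \]
We first exhibit loops whose area is much smaller than $q$ allows. We then show that such loops account for most of any filling.

\subsection{Flat squares}

Write $\fn=\fn^1\supset\fn^2\supset\cdots$ for the lower central series of the Lie algebra of $N$. A {\it flat pair} consists of $A,B\in\fc$, of norm at most $1$, such that $[A,B]$ projects into $\fn^3$. In other words, the horizontal vectors defined by $A$ and $B$ commute in $N_\infty$. For a flat pair we put
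\[ \psi(x)=\exp(x_1A+x_2B),\qquad x=(x_1,x_2)\in\R^2 . \]
All constants below are uniform in the pair.

Let $s$ be the step of $N$ and $\kappa=1-1/(s+2)$. For $\rho\ge1$ and $|x|,|y|\le2\rho$ we have
\begin{equation}\label{almost}
d\big(\psi(x)\psi(y),\psi(x+y)\big)\le K\rho^{\kappa}.
\end{equation}
Indeed, $c=\psi(x+y)^{-1}\psi(x)\psi(y)$ satisfies $|c|_C\le K\rho$. By the Campbell--Hausdorff formula, $\log(\pr\,c)$ is a sum of Lie monomials of degrees $j\ge2$ in the images of $A$ and $B$. Those of degree $j$ lie in $\fn^{j+1}$ and have norm at most $K\rho^j$. So the component of $\log(\pr\,c)$ in the $i$-th layer has norm at most $K\rho^{i-1}$. The ball-box estimate in $N$ gives $|\pr\,c|\le K\rho^\kappa$, and Lemma \ref{est}(iii) gives (\ref{almost}). In particular,
\begin{equation}\label{psilip}
d\big(\psi(\rho x),\psi(\rho x')\big)\le 2\rho|x-x'|+K\rho^\kappa\qquad(x,x'\in I^2).
\end{equation}

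Let $T$ be the $1$-skeleton of the subdivision of $I^2$ into four equal squares. Choose an even integer $l$ between $\rho^{1-\kappa}$ and $\rho^{1-\kappa}+2$. Define $\mu_\rho:T\to G$ by $\mu_\rho(x)=\psi(\rho x)$ on $T\cap\frac1l\mathbb{Z}^2$, and by geodesic interpolation elsewhere. By (\ref{psilip}), $\mu_\rho$ is $K\rho$-Lipschitz and stays within $K\rho^\kappa$ of $\psi(\rho\,\cdot)$. Let $\lambda_\rho$ be its restriction to $\partial I^2$.

\begin{lem}\label{flat}
For all $\eta>0$ and $\rho\ge1$, we have $\Ar(\lambda_\rho)\le\big(K_\eta+\eta\,q(K\rho)\big)\rho^2$.
\end{lem}

{\it Proof:} Let $\rho\ge2$, and let $x_0$ be the lower left corner of one of the four squares. By (\ref{almost}), the loop $x\mapsto\mu_\rho(x_0+x/2)$ stays within $K\rho^\kappa$ of the left translate $\psi(\rho x_0)\lambda_{\rho/2}$. Applying (\ref{ladder}) four times, we find that $b(\rho)=\Ar(\lambda_\rho)/\rho^2$ satisfies
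\[ b(\rho)\le b(\rho/2)+K\rho^{\kappa-1}q(K\rho^\kappa). \]
Also $b\le K$ on $[1,2]$. Sum over the scales $\rho'=\rho/2^j\ge2$. Since $\kappa<1$, there is $\rho_\eta$ such that the scales $\rho'\ge\rho_\eta$ contribute at most $\eta\,q(K\rho)$. The other scales contribute at most $Kq(K\rho_\eta)$. $\Box$

\subsection{Loops lying over flat squares}

The next lemma deals with the exponential radical. A loop whose projection to $N$ is close to a flat square must stay close to a single coset of $C$.

\begin{lem}\label{sheet}
Let $0<\eta<1$, and let $\rho$ be sufficiently large in terms of $\eta$. Suppose that $\gamma:\partial I^2\to G$ is $\rho$-Lipschitz and
\begin{equation}\label{over}
d\big(\pr\,\gamma(x),\pr\,\psi(\rho x)\big)\le\eta\rho\qquad(x\in\partial I^2).
\end{equation}
Then there is $u\in E$ such that $d(\gamma(x),u\,\psi(\rho x))\le K\eta\rho$ for all $x\in\partial I^2$.
\end{lem}

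{\it Proof:} We use induction on $\dim E$. If $E$ is trivial there is nothing to prove. Otherwise, by triangulability, $E$ contains a one-parameter subgroup $Z\cong\R$ that is normal in $G$. Conjugation by $g$ acts on $Z$ as multiplication by $e^{\chi(g)}$, for a homomorphism $\chi:G\to\R$. The function $a(x)=\chi(\psi(x))$ is linear.

The group $G/Z$ is triangulable, with exponential radical $E/Z$ and the same nilpotent quotient. The image of $(A,B)$ is again a flat pair. Apply the induction hypothesis, and translate $\gamma$ by an element of $E$. We obtain elements $\zeta(x)\in Z$ with
\begin{equation}\label{zeta}
d\big(\gamma(x),\zeta(x)\psi(\rho x)\big)\le K\eta\rho .
\end{equation}
For $\zeta,\zeta'\in Z$, the distance between $\zeta\psi(\rho x)$ and $\zeta'\psi(\rho x)$ is the length in $G$ of the element $e^{-\rho a(x)}(\zeta'-\zeta)$ of $Z$.

If $|x-x'|\le\eta$, then (\ref{zeta}), (\ref{psilip}) and the Lipschitz bound on $\gamma$ give
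\[ d\big(\zeta(x)\psi(\rho x),\zeta(x')\psi(\rho x)\big)\le K\eta\rho \]
for large $\rho$. By Lemma \ref{est}(i), the real numbers $\zeta(x)$ and $\zeta(x')$ differ by at most $e^{\rho a(x)+K\eta\rho}$.

Let $x_0$ be a corner of $I^2$ at which $a$ is minimal. The function $a$ is non-decreasing along both boundary arcs from $x_0$ to the opposite corner. Hence any $x\in\partial I^2$ is reached from $x_0$ in at most $3/\eta$ steps of length at most $\eta$, through points where $a\le a(x)$. So $\zeta(x)$ and $\zeta(x_0)$ differ by at most $(3/\eta)e^{\rho a(x)+K\eta\rho}$. By Lemma \ref{est}(i) again,
\[ d\big(\zeta(x)\psi(\rho x),\zeta(x_0)\psi(\rho x)\big)\le K\eta\rho \]
for large $\rho$. We take $u=\zeta(x_0)$. $\Box$\\

Apply (\ref{ladder}) to $\gamma$ and $u\lambda_\rho$, with $r=K\eta\rho$. The error term is at most $(K/\eta)\,q(K\rho)(K\eta\rho)^2$. Together with Lemma \ref{flat}, this proves:

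\begin{prop}\label{cheap}
Under the hypotheses of Lemma \ref{sheet},
\[ \Ar(\gamma)\le\big(K_\eta+K\eta\,q(K\rho)\big)\rho^2 . \]
\end{prop}

\subsection{Proof of Theorem \ref{quad}}

We use three published results.

\begin{itemize}
\item[(A1)] In a complete length space with a quadratic isoperimetric inequality, every Lipschitz loop extends to a continuous disc of class $W^{1,p}$, for some $p>2$ \cite{LWY}.
\item[(A2)] Every asymptotic cone of $N$ is its Carnot group $N_\infty$, with horizontal space $\fn/\fn^2$ carrying the quotient norm. For scaling factors $R_i$ and $A\in\fn$, the sequence $\exp(R_iA)$ represents $\exp\bar A$, where $\bar A$ is the class of $A$ in $\fn/\fn^2$ \cite{Pa1}.
\item[(A3)] A continuous $W^{1,p}$ map from a planar domain to a Carnot group, with $p>2$, is Pansu differentiable almost everywhere \cite{Pa2,Vo}. Its differential has the form $x\mapsto\exp(x_1\bar A+x_2\bar B)$, where $\bar A,\bar B$ are commuting horizontal vectors.
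\end{itemize}

Suppose that $q$ is unbounded. Then there are $R_i\to\infty$ and $R_i$-Lipschitz loops $\gamma_i:\partial I^2\to G$ through $1$ such that
\begin{equation}\label{record}
\Ar(\gamma_i)\ge\tfrac12\,q_iR_i^2,\qquad q_i:=q(R_i)\to\infty .
\end{equation}
Let $G_\omega$ be the cone with scaling factors $R_i$, for a non-principal ultrafilter $\omega$. By (A1), the limit loop extends to a continuous $f\in W^{1,p}(I^2,G_\omega)$ with $p>2$. Let $\bar f:I^2\to N_\infty$ be its projection.

By Morrey's inequality there is $\varphi\in L^p(I^2)$, with $\varphi\ge1$, such that every square $Q\subset I^2$ of side $h$ satisfies
\[ \mathrm{diam}\,f(Q)\le h\varphi_Q,\qquad \varphi_Q:=\Big(h^{-2}\int_Q\varphi^p\Big)^{1/p}. \]
Note that $h\varphi_Q\le h^{1-2/p}\|\varphi\|_p$. If $\mathcal F$ is a family of non-overlapping squares of side $h$ and total area $|\mathcal F|$, H\"older's inequality gives
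\begin{equation}\label{holder}
\sum_{Q\in\mathcal F}h^2\varphi_Q^2\le|\mathcal F|^{1-2/p}\|\varphi\|_p^2 .
\end{equation}

{\it Good squares.} Fix a large integer $m$. Divide $I^2$ into squares $Q=x_Q+hI^2$, and each $Q$ into $m^2$ small squares. Call $Q$ good if:
\begin{itemize}
\item[(1)] $\varphi_{Q'}\le2\varphi_Q$ for each small square $Q'\subset Q$;
\item[(2)] there are $n_Q\in N_\infty$ and commuting horizontal vectors $\bar A,\bar B$ such that
\[ d\big(\bar f(x_Q+hx),\,n_Q\exp h(x_1\bar A+x_2\bar B)\big)\le h/m\qquad(x\in I^2). \]
\end{itemize}
Consider a Lebesgue point of $\varphi^p$ at which $\bar f$ is differentiable. For small $h$, the square containing it is good. By (A3), the total area $\varepsilon(h)$ of the bad squares therefore tends to $0$ with $h$, for fixed $m$.\\

{\it Returning to $G$.} Fix a small $h$. For each of the finitely many vertices $x$ of the small squares, represent $f(x)$ by a sequence $f_i(x)\in G$. On $\partial I^2$ we take $f_i=\gamma_i$. Extend $f_i$ to the other edges by geodesics, and put $\gamma_{Q,i}(x)=f_i(x_Q+hx)$ for $x\in\partial I^2$. Then
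\[ \Ar(\gamma_i)\le\sum_Q\Ar(\gamma_{Q,i}). \]
The following estimates hold for $\omega$-almost all $i$. We take $h$ so small that every argument of $q$ in them is at most $R_i$. This is possible because $h\varphi_Q\to0$ uniformly.

If $Q$ is bad, $\gamma_{Q,i}$ consists of $4m$ edges of length at most $2h\varphi_QR_i$. Hence
\[ \Ar(\gamma_{Q,i})\le 64m^2q_i\,h^2\varphi_Q^2R_i^2 . \]

If $Q$ is good, put $\rho=8h\varphi_QR_i$. By (1), each edge of $\gamma_{Q,i}$ has length at most $3h\varphi_QR_i/m$, so this loop is $\rho$-Lipschitz. By (2), the vectors $\bar A,\bar B$ have norm at most $3\varphi_Q$. Thus $\bar A/(8\varphi_Q)$ and $\bar B/(8\varphi_Q)$ lift to a flat pair.

By (2) and (A2), after a left translation $\pr\,\gamma_{Q,i}(x)$ is within $2hR_i/m$ of $\pr\,\psi(\rho x)$ at the $4m$ vertices. By (\ref{psilip}), condition (\ref{over}) then holds everywhere with $\eta=K/m$. Since $\rho\to\infty$ with $i$, Proposition \ref{cheap} gives
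\[ \Ar(\gamma_{Q,i})\le\big(K_m+Kq_i/m\big)h^2\varphi_Q^2R_i^2 . \]

Summing with (\ref{holder}), we obtain
\[ \Ar(\gamma_i)\le\Big(K_m+q_i\big(K/m+64m^2\varepsilon(h)^{1-2/p}\big)\Big)\|\varphi\|_p^2\,R_i^2 . \]
Choose $m$, and then $h$, so that the coefficient of $q_iR_i^2$ is less than $1/4$. As $q_i\to\infty$, this contradicts (\ref{record}). $\Box$

\section{Comparison with the diagonal model}

In this section $G$ is triangulable, and we make the following\\

{\bf Assumption:} The Lie algebra $\fe$ has a grading by positive real numbers.\\

The grading defines a diagonalizable derivation $D$ of $\fe$ with positive eigenvalues. The maximal $\R$-split tori of the real algebraic group $\mathrm{Aut}(\fe)$ are conjugate \cite{BT}. So we may conjugate $D$ to commute with $S$. After rescaling $D$, the automorphisms $\theta_t=\exp(-tD)$ satisfy
\begin{equation}\label{theta}
\|\theta_tu\|\le Ke^{-t}\|u\|,\qquad\|\theta_{-t}u\|\le Ke^{Kt}\|u\|\qquad(t\ge0).
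\end{equation}
They extend to automorphisms $(u,n)\mapsto(\theta_tu,n)$ of $G_1$. They need not extend to $G$.

Cornulier's map from $G_1$ to $G$ distorts small steps in the $E$-direction by a polynomial factor. We cancel this factor with $\theta_t$. The remaining error comes from the non-splitting of the extension, and we control it by averaging over sections of $C\to N$.

\subsection{Averaging}

The following lemma is a discrete form of the Federer--Fleming averaging argument. Its case $j=1$ is the usual random partition of metric geometry (see \cite{LN}).

\begin{lem}\label{round}
Let $X$ be a triangulable group and $r\ge1$. There is a random map $\pi_r:X\to X$ with $d(\pi_rx,x)\le Kr$ and the following property. If $x_0,\ldots,x_j$ have mutual distances at most $\ell$, their images are pairwise distinct with probability at most $K_j(\ell/r)^j$.
\end{lem}

{\it Proof:} The group $X$ has finite asymptotic Assouad--Nagata dimension \cite{HP}. So it has a countable cover by non-empty sets $O_i$ of diameter at most $Kr$, such that each ball of radius $3r$ meets at most $K$ of them. Choose points $o_i\in O_i$ and independent uniform variables $\xi_i\in[0,1]$. Put $\pi_r(x)=o_i$, where $i$ is the first index that minimizes
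\[ \phi_i(x)=d(x,O_i)/r-\xi_i . \]
This index satisfies $d(x,O_i)\le r$, which gives the displacement bound.

We may assume $\ell\le r$. If the images are distinct, so are the minimizing indices $i_0,\ldots,i_j$. The corresponding sets meet $B(x_0,3r)$, so there are boundedly many possible tuples of indices. Moreover $0\le\phi_{i_a}(x_0)-\phi_{i_0}(x_0)\le2\ell/r$ for every $a$. For a given tuple, conditioning on $\xi_{i_0}$ bounds the probability of this event by $(2\ell/r)^j$. $\Box$\\

For $L\ge1$, let $N_L$ be the ball of radius $e^L$ about $1\in N$. For $X=G$ or $G_1$, let $X_L$ be its preimage in $X$.

\begin{lem}\label{section}
There is a random section $\sigma:N_L\to C$ with $|\sigma(n)|_C\le e^{KL}$ and
\[ \mathbb{P}\big(d_C(\sigma(n),\sigma(n'))>K2^j\big)\le K\,d(n,n')\,2^{-j}\qquad(j\ge1). \]
\end{lem}

{\it Proof:} Let $J=\lceil2L\rceil$. Put $n_0=n$, $n_J=1$, and $n_j=\pi_{2^j}(n)$ for $0<j<J$, using Lemma \ref{round} in $N$. Define
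\[ \sigma(n)=\sigma_0(n_J^{-1}n_{J-1})\cdots\sigma_0(n_1^{-1}n_0). \]
The factor $\sigma_0(n_j^{-1}n_{j-1})$ has length at most $K2^j$ in $C$. This gives the first claim, and the second for $j\ge J$. If $j<J$ and $n_i=n'_i$ for all $i\ge j$, then $d_C(\sigma(n),\sigma(n'))\le K2^j$. The complementary event has probability at most $\sum_{i\ge j}K\,d(n,n')2^{-i}$. $\Box$

\begin{prop}\label{maps}
Let $(X,Y)$ be $(G,G_1)$ or $(G_1,G)$. For every $L\ge1$ there are a random map $F:X_L\to Y_L$ and a non-random map $F':Y_L\to X_L$, both commuting with $\pr$, such that:
\begin{itemize}
\item[(a)] $F$ and $F'$ always send points at distance $\ell$ to points at distance at most $K(\ell+L)$, and $d(FF'y,y)\le KL$;
\item[(b)] $\mathbb{P}\big(d(Fx,Fx')>K(1+d(x,x')+t)\big)\le Ke^{-t}$ for all $t\ge0$.
\end{itemize}
The constant $K$ does not depend on $L$.
\end{prop}

{\it Proof:} For $\tau=\sigma_0$ or $\sigma$, the formula $\Phi_\tau(u,n)=u\,\tau(n)$ defines a bijection $(G_1)_L\to G_L$. Let $x,x'\in(G_1)_L$ lie over $n,n'$, and write $x^{-1}x'=(v,n^{-1}n')$. Then
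\begin{equation}\label{incr}
\Phi_\tau(x)^{-1}\Phi_\tau(x')=U(\tau(n))^{-1}(v)\cdot\tau(n)^{-1}\tau(n')=v^*\,\sigma_0(n^{-1}n'),
\end{equation}
where $v^*=U(\tau(n))^{-1}(v)\,w$ and $w=\tau(n)^{-1}\tau(n')\sigma_0(n^{-1}n')^{-1}\in W$.

By Lemma \ref{est}(ii), both $\|w\|$ and $\|U(\tau(n))^{\pm1}\|$ are at most $e^{KL}$. The group law of $E$ is polynomial, so
\begin{equation}\label{poly}
\|v^*\|\le e^{KL}(2+\|v\|)^K,\qquad\|v\|\le e^{KL}(2+\|v^*\|)^K .
\end{equation}
By Lemma \ref{est}(i), the maps $\Phi_\tau^{\pm1}$ satisfy the distance bound in (a). By (\ref{theta}), so do the automorphisms $\theta_{\pm aL}$, for any fixed constant $a$.

If $X=G$, take $F=\theta_{aL}\Phi_{\sigma_0}^{-1}$ and $F'=F^{-1}$. Then (a) holds. For two points of $G_L$ at distance $\ell$ we have $\|v^*\|\le e^{K(1+\ell)}$. If $a$ is large enough, (\ref{poly}) gives $\|\theta_{aL}v\|\le e^{K(1+\ell)}$. Their images are therefore at distance at most $K(1+\ell)$, which proves (b).

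If $X=G_1$, take $F=\Phi_\sigma\theta_{aL}$ and $F'=(\Phi_{\sigma_0}\theta_{aL})^{-1}$. For $y$ over $n$, Lemma \ref{est}(iii) gives $d(FF'y,y)=|\sigma_0(n)^{-1}\sigma(n)|\le KL$. This completes (a). If $a$ is large enough, $\|U(\sigma(n))^{-1}\theta_{aL}v\|\le K\|v\|$. The first equality in (\ref{incr}) and Lemma \ref{est} now give
\[ d(Fx,Fx')\le K(1+d(x,x'))+K\log\big(2+d_C(\sigma(n),\sigma(n'))\big). \]
Property (b) follows from Lemma \ref{section}, with $2^j$ comparable to $(1+d(x,x'))e^t$. $\Box$

\subsection{Equality of Dehn functions}

\begin{st}\label{dehn}
If $G$ is triangulable and $\fe$ has a positive grading, then $\delta_G\simeq\delta_{G_1}$.
\end{st}

{\it Proof:} We show that $\delta_Y\preceq\delta_X$ for both pairs $(X,Y)$ of Proposition \ref{maps}. By (D2) we may assume that $\delta_X$ is polynomially bounded. Let $\gamma$ be a loop through $1\in Y$ of length at most $R$. Put $L=b\log R$, where $b$ is a constant chosen below, and take $R$ so large that $1\le L\le R$.

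Mark at most $2R/L$ points on $\gamma$, cutting it into arcs of length at most $L$. Join their images under $F'$ by geodesics, subdivided into steps of length at most $1$. By (a), each of these arcs has at most $KL$ steps. By (D1), the resulting loop bounds a labelled disc $\Delta$ with at most $K(\delta_X(KR)+R)$ triangles. The labels project to within $K(\delta_X(KR)+R)$ of $1\in N$. These constants do not depend on $b$, so we can fix $b$ such that all labels lie in $X_L$. The disc $\Delta$ does not depend on the random map $F$.

Apply $F$ to the labels, and join adjacent ones by geodesics. By (a) and (b), each triangle becomes a loop of length at most $KL$, whose length exceeds $Kt$ with probability at most $Ke^{-t}$ for $t\ge1$. Its expected area is at most $KM(L)$, where
\[ M(L)=\sum_{t=1}^{\lceil L\rceil}e^{-t}\delta_Y(Kt). \]
So for some value of $F$, the image $\gamma'$ of $\partial\Delta$ has area at most $K(\delta_X(KR)+R)M(L)$.

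For each marked point $y$, the loop $\gamma'$ passes through $FF'y$, which is within $KL$ of $y$. The arcs of $\gamma'$ between these points have length at most $KL^2$. Thus $\gamma$ and $\gamma'$ differ by at most $2R/L$ loops of length at most $KL^2$, and
\begin{equation}\label{rec}
\delta_Y(R)\le K\big(\delta_X(KR)+R\big)M(L)+KR\,\delta_Y(KL^2).
\end{equation}

We use (\ref{rec}) twice. First, it gives $\delta_Y(R)\le R^K\delta_Y(\sqrt R)$ for large $R$. By iteration, $\delta_Y$ is polynomially bounded. It follows that $M(L)$ is bounded independently of $L$, and (\ref{rec}) becomes
\[ \delta_Y(R)\preceq\delta_X(R)+R(\log R)^K . \]
If $\delta_X\succeq R^2$, the last term can be dropped. Otherwise $\delta_X\preceq R$ by (D3). Then $\delta_Y$ is subquadratic, so $\delta_Y\preceq R$ by (D3) again. $\Box$

\subsection{Higher filling functions}

Triangulate $X=G$ or $G_1$ with simplices that are uniformly bilipschitz to standard ones. We use integral simplicial chains. The mass of a chain is the sum of the absolute values of its coefficients. Let $\FV^k_X(V)$ be the least mass that suffices to fill every $(k-1)$-cycle of mass at most $V$. It is finite, because the complex has bounded geometry and is uniformly contractible. We say that $X$ is {\it Euclidean up to dimension $k$} if
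\[ \FV^j_X(V)\preceq V^{j/(j-1)}\qquad(2\le j\le k). \]
For $k=1$ the condition is empty.

\begin{st}\label{higher}
Let $G$ be triangulable, let $\fe$ have a positive grading, and let $k\ge2$.
\begin{itemize}
\item[(i)] $G$ is Euclidean up to dimension $k$ if and only if $G_1$ is.
\item[(ii)] Suppose that they are Euclidean up to dimension $k-1$, and let $\beta>1$. Then $\FV^k_G\preceq V^\beta$ if and only if $\FV^k_{G_1}\preceq V^\beta$.
\end{itemize}
\end{st}

{\it Proof:} Part (i) follows from (ii) by induction on $k$, so we prove (ii).

An {\it abstract chain} is an alternating integral combination of tuples of points. Tuples with a repeated entry are zero. Every map of sets acts on abstract chains, and every simplicial chain can be regarded as an abstract chain.

\begin{lem}\label{simp}
Let $X$ be Euclidean up to dimension $k-1$. There is a chain map $\langle\cdot\rangle_X$ from abstract to simplicial chains, in degrees at most $k$, which fixes simplicial chains and has the following properties. Let $\tau=(x_0,\ldots,x_j)$ have diameter at most $r$, where $r\ge1$. If $j<k$, then $\langle\tau\rangle_X$ has mass at most $Kr^j$ and lies within $Kr$ of $x_0$. If $j=k$, its mass is at most $\FV^k_X(Kr^{k-1})$.
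\end{lem}

{\it Proof:} Send each point to a nearest vertex. Then, inductively, send one ordering of each tuple to a filling of least mass of the image of its boundary, and extend by alternation. A simplex of the triangulation is sent to itself. The mass bounds follow, and so does the support bound for $j\le1$.

Let $2\le j<k$, let $c$ be a minimal filling of a $(j-1)$-cycle $z$, and let $x$ be a vertex of $c$. Let $c_t$ be the part of $c$ on the simplices that have a vertex within combinatorial distance $t$ of $x$. Let $\mu(t)$ be its mass. As long as $t+2$ is less than the combinatorial distance from $x$ to $z$, the cycle $\partial c_t$ has mass at most $K(\mu(t+1)-\mu(t))$. The chain $c_t$ is a minimal filling of $\partial c_t$. Hence
\[ 1\le\mu(t)\le K\big(\mu(t+1)-\mu(t)\big)^{j/(j-1)}, \]
and so $\mu(t)\ge t^j/K$ in this range. Thus $x$ is within $K\,\mathrm{mass}(c)^{1/j}$ of $z$. This gives the support bound. $\Box$\\

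Let $(X,Y)$ be either pair, and assume $\FV^k_X\preceq V^\beta$. Let $z$ be a $(k-1)$-cycle in $Y$, of mass $V\ge1$ and with connected support. Put $L=b\log(2V)$, with $b$ large. Composing the maps of Proposition \ref{maps} with a left translation of $Y$, we may center them at a point of $z$.

By Lemma \ref{round}, some value $\pi$ of $\pi_L$ makes $\pi z$ a sum of at most $KV/L^{k-1}$ tuples. Their images under $F'$ have diameter at most $KL$. So the cycle
\[ z'=\langle F'\pi z\rangle_X \]
has mass at most $KV$. Let $c$ be a minimal filling of $z'$. It has mass at most $KV^\beta$, and each component of its support meets $z'$. As before, we can therefore fix $b$ so that all the chains involved lie in the domains of $F$ and $F'$.

The chain $c$ does not depend on $F$. By Proposition \ref{maps} and Lemma \ref{simp}, for some value of $F$ the chain $\langle Fc\rangle_Y$ has mass at most $KV^\beta M_k(L)$, where
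\[ M_k(L)=\sum_{t=1}^{\lceil L\rceil}e^{-t}\,\FV^k_Y(Kt^{k-1}). \]
Its boundary is $\langle Fz'\rangle_Y$.

It remains to compare this cycle with $z$. On the simplices of $z$ and their faces, consider the chain map $\Theta(\tau)=F\langle F'\pi\tau\rangle_X$, with values in abstract chains. It sends vertices to points. Each $\Theta(\tau)$ has at most $KL^{k-1}$ terms, with all entries within $KL$ of $\tau$.

Define $H(\tau)$ inductively as the cone, from a vertex of $\tau$, over the cycle $\Theta\tau-\tau-H\partial\tau$. Then $\partial H+H\partial=\Theta-\mathrm{id}$, and $H(\tau)$ satisfies the same bounds as $\Theta(\tau)$. Hence $\langle Hz\rangle_Y$ has boundary $\langle Fz'\rangle_Y-z$. Altogether, $z$ has a filling of mass at most
\[ KV^\beta M_k(L)+KVL^{k-1}\,\FV^k_Y(KL^{k-1}). \]

This expression, divided by $V$, is non-decreasing in $V$. Summing over components, we see that it bounds $\FV^k_Y(V)$. As in the proof of Theorem \ref{dehn}, it follows first that $\FV^k_Y$ is polynomially bounded, and then that $M_k(L)$ is bounded. We conclude that $\FV^k_Y\preceq V^\beta+V(\log V)^K\preceq V^\beta$. $\Box$

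\section{Applications}

A sublinear bilipschitz equivalence is defined like a quasi-isometry, except that the additive error may be $o(r)$ at distance $r$ from a base point. It induces bilipschitz homeomorphisms between the corresponding asymptotic cones \cite{Co2}. The groups $G$, $G_1$ and $G_\infty$ are equivalent in this sense \cite{Co2}. A polycyclic group is virtually a cocompact lattice in a connected solvable Lie group. Theorem \ref{quad} therefore gives:

\begin{cor}\label{sbe}
Among connected Lie groups and polycyclic groups, the property $\delta\preceq R^2$ is invariant under sublinear bilipschitz equivalence. In particular, for every triangulable group $G$, it holds for all of $G$, $G_1$, $G_\infty$ or for none of them.
\end{cor}

The exponent $2$ cannot be replaced by $3$, by the examples of \cite{LPT}.

Nilpotent Lie algebras of step at most two have a positive grading, and so do those of dimension at most six (see \cite{HKMT}). Theorem \ref{dehn} gives:

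\begin{cor}
Let $G$ be triangulable. If $\dim G\le7$, or if its exponential radical has step at most two, then $\delta_G\simeq\delta_{G_1}$.
\end{cor}

\begin{exam}\emph{Let $m\ge3$ and $N=\{t\in\R^m:\sum t_i=0\}$. Let $N$ act on $E=\R^{d_1}\oplus\cdots\oplus\R^{d_m}$ by $e^{t_i}U_i(t)$ on the $i$-th summand, where the $U_i$ are arbitrary unipotent representations. Put $G=E\rtimes N$. The diagonal model of $G$ is a horosphere in $\mathbb{H}^{d_1+1}\times\cdots\times\mathbb{H}^{d_m+1}$, centered at a regular point at infinity. By Leuzinger and Young \cite{LY}, this horosphere is Euclidean up to dimension $m-1$. By Theorem \ref{higher}, so are $G$ and its lattices, for every choice of Jordan blocks.}
\end{exam}

\begin{rmk}\emph{The grading of $\fe$ was used only to produce the automorphisms $\theta_t$ in Proposition \ref{maps}. By Corollary \ref{sbe} and Theorem \ref{dehn}, a triangulable group with $\delta_G\not\simeq\delta_{G_1}$, if one exists, has an exponential radical with no positive grading, and it cannot have just one of the two functions bounded by $R^2$. We leave this case open.}
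\end{rmk}

\end{document}
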